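\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ggG}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\nnn}{\mathfrak n}
\newcommand{\ooo}{\mathfrak o}
\newcommand{\uuu}{\mathfrak u}
\newcommand{\SSS}{\mathcal S}
\newcommand{\PPP}{\mathcal P}
\newcommand{\RRR}{\mathcal R}
\newcommand{\WWW}{\mathcal W}
\newcommand{\CCC}{\mathcal C}
\newcommand{\One}{\mathbf 1}
\newcommand{\Xm}{\Xi_{\mathrm{main}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\res}{res}

\theoremstyle{plain}
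\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title[Class numbers and the adjoint zeta function]{An explicit formula for class numbers in degree $n$ and the natural boundary of the adjoint zeta function of $\GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an explicit formula for smoothed sums of class number times regulator over the orders $\Z[x]/(f)$ of any degree $n\geq3$, subject to splitting conditions at two primes. Its remainder is an arbitrary negative power of the height, and its oscillating terms are indexed by the zeros of automorphic $L$-functions on $\GL_{n-1}$.

For every odd $n$ we deduce unconditionally that the unregularised zeta function for the adjoint action of $\GL_n$ has in general no meromorphic continuation to $\C$. For $n=3$ this was expected by Matz. Under the Riemann hypothesis for the $L$-functions involved we locate the natural boundary. For $n=3$ that hypothesis is equivalent to an asymptotic formula for class numbers of complex cubic orders.
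\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper has two aims. One is to find the complete asymptotic expansion of mean values of class numbers in degree $n\geq3$. The other is to decide whether the Dirichlet series of these class numbers continues to the whole plane, as it does in degree two.

Shintani \cite{Sh75} continued the series attached to binary quadratic forms, and Datskovsky \cite{Da93} used them to average the residues of quadratic Dedekind zeta functions. Matz \cite{Ma13} proposed the adjoint action of $G=\GL_n$ on $\ggG=\gl_n$ as the setting for degree $n$. For a Schwartz--Bruhat function $\Phi$ on $\ggG(\A)$ she considered
\[
\Xm(s,\Phi)=\int_0^\infty\lambda^{n(s+\frac{n-1}{2})}\int_{G(\Q)\backslash G(\A)^1}\sum_{X\in\ggG(\Q)_{\rm er}}\Phi(\lambda x^{-1}Xx)\,dx\,d^\times\lambda,\qquad \Re s>\tfrac{n+1}{2},
\]
cf.\ \cite[\S6.1]{Ma13}. Here $\ggG(\Q)_{\rm er}$ consists of the matrices with irreducible characteristic polynomial. For $n=3$ she continued $\Xm$ to $\Re s>3/2$, and a regularised version of it to $\C$. She suggested, in view of the continuous spectrum of $\GL_3$, that $\Xm$ itself does not continue to $\C$, cf.\ \cite[\S1, \S6.2]{Ma13}. We prove that this is so. The obstruction we find is the cuspidal spectrum of $\GL_{n-1}$.

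We first describe the sums to be studied. Throughout, $n\geq3$ and $m=n-1$. For a monic irreducible $f\in\Z[x]$ of signature $(r_1,r_2)$ and discriminant $\Delta(f)$ put
\[
R(f)=\frac{2^{r_1}(2\pi)^{r_2}}{|\Delta(f)|^{1/2}}\sum_{[\mathfrak a]}\frac{\mathrm{Reg}(\mathcal O_{\mathfrak a})}{\#\mu(\mathcal O_{\mathfrak a})}.
\]
The sum is over all classes of fractional ideals of $\Z[x]/(f)$, invertible or not, $\mathcal O_{\mathfrak a}$ is the ring of multipliers, and $\mu$ denotes the roots of unity. If $\Z[x]/(f)$ is the maximal order of a field $E$, then $R(f)=\res_{s=1}\zeta_E(s)$.

Let $\RRR$ be the set of real monic polynomials of degree $n$ whose roots are distinct and have sum zero, and let $W$ be a Schwartz function on $\RRR$. If $f$ has roots $\xi_i$ with sum $\tr f$, let $f_H\in\RRR$ have the roots $(\xi_i-\frac1n\tr f)/H$. Let $S$ be a finite set of primes. For $p\in S$ let $\omega_p$ be a locally constant function on the monic polynomials of degree $n$ over $\Z_p$ which vanishes where $\Delta=0$ and is invariant under $f(x)\mapsto f(x+1)$. With $\omega=\prod_{p\in S}\omega_p$ we set
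\[
\Sigma(H)=\sum_f R(f)\,\omega(f)\,W(f_H).
\]
Here $f$ runs over the monic irreducible polynomials of degree $n$ over $\Z$, modulo $f(x)\mapsto f(x+1)$. This sum has about $H^{(n+2)(n-1)/2}$ significant terms. In \S\ref{sec_test} we attach to $(\omega,W)$ a function $\Phi$ for which $\Xm(\cdot,\Phi)$ is essentially the Mellin transform of $\Sigma$.

\subsection*{Part \ref{part_formula}}
We call $\omega$ \emph{admissible} if, for at least two primes $p\in S$, every polynomial in the support of $\omega_p$ has an irreducible factor of degree $m$ over $\Q_p$. An example is the characteristic function of the polynomials with factorisation type $(n-1,1)$ modulo $2$ and modulo $3$.

\begin{theorem}[cf.\ \S\ref{sec_spectral}]\label{thm_formula}
Let $n\geq3$, let $\omega$ be admissible, and let $W$ be arbitrary. There is a finite linear combination $\PPP(H)$ of functions $H^j(\log H)^l$, $j\in\Z$, $l\in\Z_{\geq0}$, such that for every $B>0$ and $H\geq1$
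\begin{equation}\label{eq_formula}
\Sigma(H)=\PPP(H)-m\sum_{\pi}\ \sum_{\substack{L^S(\rho,\pi)=0\\ \Re\rho>-B}}h_\pi(\rho-1)\,L^S(\rho-1,\pi)\,H^{m(\rho-1)}+O(H^{-mB}).
\end{equation}
Here $\pi$ runs over the discrete automorphic spectrum of $\GL_m$ of a fixed level supported in $S$, and $h_\pi$ is the product of local traces \eqref{eq_h}. Zeros are counted with multiplicity, and the double sum converges absolutely. For trivial $\pi$ we omit those $\rho$ for which $\rho-1$ is a pole of $L^S$.
\end{theorem}

The finitely many one-dimensional $\pi$ contribute a sum $\mathcal Z(H)$ over zeros of partial Dirichlet $L$-functions (take $B=1$, say).

\begin{cor}\label{cor_error}
Let $k$ be the largest proper divisor of $m$. Then
\[
\Sigma(H)=\PPP(H)+\mathcal Z(H)+o\big(H^{m(k-1)/2}\big).
\]
\end{cor}

In every degree this error is below the square root of the number of terms. If $n-1$ is prime, for instance for cubic and quartic orders, it tends to zero.

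Earlier results concern the leading term. For totally real cubic orders it was found in \cite[\S9]{Ma13}. The fields themselves were counted by their shortest vector in \cite{BSW22}, and \cite{LTZ24} gives control of the relevant Artin $L$-functions near $s=1$ for almost all fields. Poisson summation over characteristic polynomials is used in \cite{DE26} to isolate the residual spectrum of $\GL_3$. The closest precursor of \eqref{eq_formula} is the term $\zeta(2s-1)\big(\frac{\zeta'}{\zeta}(2s)-\frac{\zeta'}{\zeta}(2s-1)\big)$ which \cite{Sh75} attaches to forms of square discriminant. Our Lemma \ref{lem_unram} generalises it to $\GL_m$.

We recall Chaudouard's trace formula in \S\ref{sec_tf}, compute the contribution of reducible polynomials to it in \S\ref{sec_red}, and expand that contribution spectrally in \S\ref{sec_spectral}.

\subsection*{Part \ref{part_boundary}}
Let $n$ be odd, and let $\WWW$ be the Fr\'echet space of those $W$ which are supported on polynomials with exactly one real root. We treat two cases.
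\begin{enumerate}[label=(\Alph*)]
\item $n\geq3$ is any odd integer, and $S$ contains all primes up to a bound $p_0(n)\geq3$ fixed in \S\ref{sec_local}. Put $N=\prod_{p\in S}p$. If $f$ has an irreducible factor of degree $m$ modulo $p$, it has a unique root $a\in\Z_p$, and we put $\omega_p(f)=\psi_p((na-\tr f)/N^2)$ for the standard additive character $\psi_p$. Otherwise $\omega_p(f)=0$.
\item $n=3$ and $S=\emptyset$. The finite part of $\Phi$ is then the characteristic function of $\ggG(\hat\Z)$.
\end{enumerate}
In each case the cusp forms that occur make up an infinite family $\Pi^+$ defined by local conditions, cf.\ \S\ref{sec_local}. For $n=3$ they are holomorphic newforms.

\begin{theorem}[cf.\ \S\ref{sec_proofs}]\label{thm_boundary}
For all $W$ in a dense $G_\delta$ subset of $\WWW$, the associated Schwartz--Bruhat function $\Phi$ has the following properties.
\begin{enumerate}[label=(\roman*)]
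\item Let $\eps>0$ and $t_1<t_2$, with $|t_i|\leq\frac16$ in case {\rm(B)}. Then $\Xm(s,\Phi)$ has no meromorphic continuation to the half strip $\Re s>\frac{2-n}{n}-\eps$, $t_1<\Im s<t_2$. In particular it has none to $\C$.
\item In case {\rm(A)}, assume the Riemann hypothesis for $L(s,\pi)$, $\pi\in\Pi^+$. Then $\Xm(s,\Phi)$ is meromorphic in $\Re s>\frac{3-n}{2n}$, and the line $\Re s=\frac{3-n}{2n}$ is its natural boundary.
\end{enumerate}
\end{theorem}

Conversely, the class numbers detect zeros off the critical line.

\begin{theorem}[cf.\ \S\ref{sec_proofs}]\label{thm_grh}
In case {\rm(A)} consider the assertion that for every $W\in\WWW$ there is a uniformly almost periodic function $A$ on $\R$ with
\begin{equation}\label{eq_ap}
\Sigma(H)=\PPP(H)+H^{-m/2}A(\log H)+O(H^{-m}),
\end{equation}
where $\PPP$ is as in Theorem \ref{thm_formula}. It follows from the Riemann hypothesis for all $\pi\in\Pi^+$. It implies the Riemann hypothesis for every $\pi\in\Pi^+$ with $\pi_\infty$ tempered. For $n=3$ it is therefore equivalent to the Riemann hypothesis for $\Pi^+$.
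\end{theorem}

Two kinds of cancellation separate these theorems from \eqref{eq_formula}. First, different $L$-functions might share zeros, and their coefficients might sum to zero. We exclude this by positivity in \S\ref{sec_local} and \S\ref{sec_zeros}. Second, an absolutely convergent series $\sum a_i/(s-z_i)$ can continue analytically across its own poles \cite{Wo21}, and without the Riemann hypothesis we know too little about the $z_i$ to rule this out directly. In \S\ref{sec_proofs} we show that for generic $W$ a uniqueness principle of Gonchar \cite{Go72} applies. That principle is proved in Appendix \ref{appendix}.

We do not settle the question of continuation for even $n$. Nor do we address the conjectures of \cite{Ma13} on sums over fields instead of orders.

\section{Notation and general conventions}
\subsection{General notation}
\begin{itemize}
\item $G=\GL_n$, $G'=\GL_m$, and $[G]=G(\Q)\backslash G(\A)^1$. The characteristic polynomial of $X$ is $\chi_X$. Maximal compact subgroups are the standard ones and have volume $1$.
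\item $\psi=\prod_v\psi_v$ is the standard character of $\Q\backslash\A$. Fourier transforms of functions on matrices are taken with respect to $\psi(\tr XY)$.
\item Positive reals act on adeles through the archimedean place, and $\Phi_\lambda(X)=\Phi(\lambda X)$.
\item $\|\cdot\|_v$ is the Euclidean norm for $v=\infty$ and the maximum norm otherwise.
\item A Schwartz function on an open semialgebraic set $U\subseteq\R^k$ is a Schwartz function on $\R^k$ which vanishes to infinite order outside $U$. This notion depends only on the Nash manifold $U$, cf.\ \cite{AG08}.
\end{itemize}

\subsection{Test functions}\label{sec_test}
For $F\in\SSS(\gl_k(\R))$ and $f=\chi_X$ separable, let $O(F,f)$ be $|\Delta(f)|^{1/2}$ times the integral of $F$ over the $\GL_k(\R)$-orbit of $X$. The measures on the finitely many classes of real maximal tori can be normalised so that for monic irreducible $f\in\Z[x]$
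\begin{equation}\label{eq_orb}
\int_{[\GL_k]}\sum_{X\in\gl_k(\Q):\,\chi_X=f}(F\otimes\One_{\gl_k(\hat\Z)})(x^{-1}Xx)\,dx=R(f)\,O(F,f).
\end{equation}
This is the correspondence between integral matrices and ideal classes, cf.\ \cite[\S8, \S9]{Ma13}. The number $R(f)$ is polynomially bounded in the coefficients of $f$.

The map $X\mapsto\chi_X$ is a surjective Nash submersion from the regular semisimple set of $\mathfrak{sl}_n(\R)$ onto $\RRR$, and $O(F,\cdot)$ is the integral over its fibres up to a locally constant factor. Integration over the fibres of such a map is surjective on Schwartz spaces \cite[Appendix B]{AG13}. We can therefore fix an $\mathrm O(n)$-invariant Schwartz function $\Phi_0$ on the regular semisimple set with $O(\Phi_0,\cdot)=W$. We take it to vanish over the components of $\RRR$ on which $W$ vanishes, and regard it as a function on $\ggG(\R)$ modulo scalars.

Choose $\beta\in\SSS(\R)$ with $\hat\beta$ supported in $(-1,1)$ and $\hat\beta(0)=1$. Then
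\begin{equation}\label{eq_beta}
\sum_{a\in\Z}\beta\big((a+y)/H\big)=H\qquad(y\in\R,\ H\geq1).
\end{equation}
Put $\omega_p=1$ for $p\notin S$, and define $\Phi=\bigotimes_v\Phi_v$ by
\[
\Phi_\infty(X)=\beta(\tfrac1n\tr X)\,\Phi_0(X),\qquad \Phi_p(X)=\One_{\ggG(\Z_p)}(X)\,\omega_p(\chi_X).
\]
Write $J_{\rm er}(\Phi_\lambda)$ for the inner integral in the definition of $\Xm$. By \eqref{eq_orb} and \eqref{eq_beta},
\begin{equation}\label{eq_Jer}
J_{\rm er}(\Phi_{1/H})=H^{1+n(n-1)/2}\,\Sigma(H)\qquad(H\geq1).
\end{equation}
Both sides decay rapidly as $H\to0$. Hence, up to an entire function,
\begin{equation}\label{eq_D}
\Xm\Big(\frac{ms+1}{n},\Phi\Big)=D(s):=\int_0^\infty\Sigma(H)H^{-ms}\,d^\times H.
\end{equation}

\subsection{Automorphic representations}\label{sec_aut}
Fix an open subgroup of $G'(\hat\Z)$ which contains $G'(\Z_p)$ for $p\notin S$. Let $\Pi$ be the set of representations in the discrete spectrum of $L^2(\R_{>0}G'(\Q)\backslash G'(\A))$ with a non-zero vector fixed by it. We put $\pi_s=\pi\otimes|\det|^{s+(m-1)/2}$, and let $\|\pi\|$ be $2$ plus the norm of the infinitesimal character of $\pi_\infty$.

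By \cite{MW89}, for each $\pi\in\Pi$ there are $k\mid m$ and a unitary cuspidal $\sigma$ on $\GL_{m/k}$ such that
\begin{equation}\label{eq_speh}
L^S(s,\pi):=\prod_{p\notin S}L(s,\pi_p)=\prod_{j=1}^kL^S\big(s+\tfrac{k+1}{2}-j,\sigma\big).
\end{equation}
We use the following standard estimates, for $s$ in a fixed vertical strip.
\begin{enumerate}[label=(\alph*)]
\item There is an integer $d\geq1$ with $\#\{\pi\in\Pi:\|\pi\|\leq T\}\ll T^d$, cf.\ \cite[Appendix A]{BTZ22}.
\item For $\phi\in\SSS(G'(\R))$ and every $B$ we have $\tr\pi_{\infty,s}(\phi)\ll(\|\pi\|+|s|)^{-B}$, the implied constant being a continuous seminorm of $\phi$. Indeed, traces of irreducible unitary representations are uniformly bounded by a seminorm, and one applies the centre of the enveloping algebra.
\item Away from the finitely many poles which occur for trivial $\pi$, we have $L^S(s,\pi)\ll(\|\pi\|+|s|)^C$ by convexity. By the lemmas of Jensen and Landau, the number of zeros in a unit square at height $t$ and the integral of $|L^{S\prime}/L^S|$ over that square are both $O(\log(\|\pi\|+|t|))$.
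\end{enumerate}

\part{The explicit formula}\label{part_formula}
\section{The trace formula for Lie algebras and the nilpotent distribution}\label{sec_tf}
A class $\ooo\subseteq\ggG(\Q)$ consists of all matrices with a given characteristic polynomial. The class of nilpotent matrices is $\nnn$. Chaudouard attaches to $\ooo$ a tempered distribution $J^T_\ooo$, polynomial in a truncation parameter $T$, and we put $J_\ooo=J_\ooo^0$. By its definition, $J_\ooo(\Psi)$ involves only the values of $\Psi$ at adelic matrices with the characteristic polynomial of $\ooo$.

\begin{theorem}[\cite{Ch02}, Th\'eor\`emes 3.1, 4.5 and \S5; \cite{Ma13}, Lemma 3.5]\label{thm_ch}
Let $\Psi\in\SSS(\ggG(\A))$.
\begin{enumerate}[label=(\roman*)]
\item $\sum_\ooo J_\ooo(\Psi)=\sum_\ooo J_\ooo(\hat\Psi)$, and both sums converge absolutely.
\item $\sum_{\ooo\neq\nnn}|J_\ooo(\Psi_\lambda)|\ll\lambda^{-B}$ for $\lambda\geq1$ and every $B$.
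\item Suppose $X\in\ooo$ is regular semisimple, and elliptic in the Lie algebra of a standard Levi subgroup $M$. Then, with Arthur's weight $v_M$,
\[
J_\ooo(\Psi)=\vol(G_X(\Q)\backslash G_X(\A)^1)\int_{G_X(\A)\backslash G(\A)}\Psi(x^{-1}Xx)\,v_M(x)\,dx.
\]
\end{enumerate}
\end{theorem}
The references take $T$ sufficiently regular, and polynomial interpolation gives $T=0$. About $J_\nnn$ we need only the following qualitative fact. A sharper form for $n\leq3$ is in \cite[\S5]{Ma13}.

\begin{lemma}\label{lem_nilp}
The function $\lambda\mapsto J_\nnn(\Psi_\lambda)$ is a finite linear combination of functions $\lambda^j(\log\lambda)^l$ with $j\in\Z$.
\end{lemma}
\begin{proof}
Let $\mathsf E\Psi=\frac{d}{d\lambda}\Psi_\lambda|_{\lambda=1}$. It suffices to find a non-zero polynomial $b_G$ with integral roots such that $J_\nnn\circ b_G(\mathsf E)=0$. We do this for all products of general linear groups, by induction on the semisimple rank.

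The variation under conjugation is given by the computation of \cite[\S3]{Ar81}, which is the same for $\ggG$ as for $G$, cf.\ \cite[\S4]{Ch02}. It expresses $J_\nnn(\Psi\circ\Ad y)-J_\nnn(\Psi)$ as a linear combination of the values $J^{M_Q}_\nnn(\Psi_{Q,y})$ over proper parabolic subgroups $Q$. Here
\[
\Psi_{Q,y}(X)=\int_{\mathbf K}\int_{\uuu_Q(\A)}\Psi(k^{-1}(X+U)k)\,u'_Q(k,y)\,dU\,dk,
\]
with a weight $u'_Q$ that does not depend on $\Psi$. Evidently $(\mathsf E\Psi)_{Q,y}=(\mathsf E-\dim\uuu_Q)\Psi_{Q,y}$. So the distribution
\[
I=J_\nnn\circ\prod_{Q\neq G}b_{M_Q}(\mathsf E-\dim\uuu_Q)
\]
is invariant. Fix the finite component of $\Psi$, and view $I$ as a tempered distribution on $\ggG(\R)$.

If $q$ is a homogeneous invariant polynomial of positive degree, then $qJ_\nnn=0$. Since $\mathsf Eq=q(\mathsf E+\deg q)$, also $qI=0$. Thus $\hat I$ is an invariant distribution annihilated by all $\partial(q)$. By \cite{HC65}, such a distribution is a locally integrable function. Moreover, on each component of the regular set of a Cartan subalgebra, its product with the product of the positive roots is a harmonic polynomial for the Weyl group. That polynomial has degree at most the number $e$ of positive roots.

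It follows that $\prod_{j=0}^e(\mathsf E+j)\hat I$ vanishes on the regular semisimple set. It is again invariant and annihilated by all $\partial(q)$, so it is zero. Inverting the Fourier transform gives $b_G$.
\end{proof}

\section{The contribution of reducible polynomials}\label{sec_red}
In this section $\omega$ is admissible, or we are in case (B). For $Z\in G'(\Q_v)$ define
\[
\phi_v(Z)=\int_{\Q_v^m}\Phi_v\begin{pmatrix}Z&y\\0&0\end{pmatrix}dy,\qquad
\phi_v^\dagger(Z)=\int_{\Q_v^m}\Phi_v\begin{pmatrix}Z&y\\0&0\end{pmatrix}\log\|(1,Z^{-1}y)\|_v\,dy,
\]
using $\Phi_0$ in place of $\Phi_\infty$ at $v=\infty$. The block matrix has discriminant $\Delta(\chi_Z)(\det Z)^2$. Hence $\phi_\infty$ and $\phi^\dagger_\infty$ are Schwartz functions on the regular semisimple set of $G'(\R)$. For $p\in S$, the functions $\phi_p$ and $\phi_p^\dagger$ are smooth and compactly supported in the regular semisimple set of $G'(\Q_p)$. At all finite places $\phi_p(Z)=\One_{\gl_m(\Z_p)}(Z)\,\omega_p(x\chi_Z(x))$.

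Put $\phi^{[v]}=\phi_v^\dagger\otimes\bigotimes_{v'\neq v}\phi_{v'}$, and for a function $\phi$ on $G'(\A)$ let
\[
E(\phi;H)=\int_{[G']}\sum_{Z\in\gl_m(\Q)_{\rm er}}\phi(H^{-1}x^{-1}Zx)\,dx.
\]

\begin{proposition}\label{prop_red}
There are a constant $\kappa>0$ and a finite linear combination $\PPP_0(H)$ of functions $H^j(\log H)^l$, $j\in\Z$, such that for $H\geq1$ and every $B$
\[
\Sigma(H)+\Sigma_M(H)=\PPP_0(H)+O(H^{-B}),\quad\text{where }\ \Sigma_M(H)=\kappa H^{-m(m-1)/2}\sum_vE(\phi^{[v]};H).
\]
\end{proposition}
\begin{proof}
Apply Theorem \ref{thm_ch} to $\Phi_{1/H}$. The dual side equals $H^{n^2}J_\nnn(\hat\Phi_H)+O(H^{-B})$, and Lemma \ref{lem_nilp} applies to it.

By the support of $\Phi$, a class contributes to the other side only if its polynomial is irreducible or has an irreducible factor of degree $m$. The first kind gives \eqref{eq_Jer}. A class of the second kind is represented by $X=\diag(Z+a,a)$, with a unique $a\in\Q$ and with $Z\in\gl_m(\Q)_{\rm er}$ unique up to conjugacy. The Levi subgroup is $M=\GL_m\times\GL_1$.

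The weight $v_M$ is left $M(\A)$-invariant and right $\mathbf K$-invariant. For $\tilde u=\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$ with $u\in\A^m$ we have
\[
v_M(\tilde u)=\kappa\sum_v\log\|(1,u_v)\|_v,\qquad \tilde u^{-1}X\tilde u=a+\begin{pmatrix}Z&Zu\\0&0\end{pmatrix}.
\]
We use the Iwasawa decomposition and substitute $y=Zu$. The adelic Jacobian is $1$, because $\det Z\in\Q^\times$.

The finite places force $a\in\Z$ and are otherwise independent of $a$. The sum over $a$ therefore gives a factor $H$ by \eqref{eq_beta}. Rescaling $y_\infty$ gives a factor $H^m$. So these classes contribute $\kappa H^{m+1}\sum_vE(\phi^{[v]};H)$. All rearrangements are justified by applying Theorem \ref{thm_ch} to a non-negative majorant of $\Phi$. It remains to divide by $H^{1+n(n-1)/2}=H^{m+1+m(m-1)/2}$.
\end{proof}

The zeros of $L$-functions enter through the next computation.

\begin{lemma}\label{lem_unram}
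Let $p\notin S$, let $\pi_p$ be unramified, and write $L_p(s)=L(s,\pi_p)$. For $\Re s$ large,
\[
\tr\pi_{p,s}(\phi_p)=L_p(s),\qquad \tr\pi_{p,s}(\phi_p^\dagger)=L_p(s)\Big(\frac{L_p'}{L_p}(s+1)-\frac{L_p'}{L_p}(s)\Big).
\]
\end{lemma}
\begin{proof}
The first identity is Tamagawa's, cf.\ \cite[\S6]{GJ72}. For the second, put $\Lambda_0=\Z_p^m$ and $\Lambda=Z\Lambda_0\subseteq\Lambda_0$. For $y\in\Lambda_0$, the norm $\|(1,Z^{-1}y)\|_p$ is the order of $y$ in $\Lambda_0/\Lambda$. Sorting $y$ by the lattice $\Lambda'=\Lambda+\Z_py$ gives
\[
\phi_{p,t}(Z):=\int_{\Lambda_0}\|(1,Z^{-1}y)\|_p^{-t}\,dy=|\det Z|_p\sum_{\substack{\Lambda\subseteq\Lambda'\subseteq\Lambda_0\\ \Lambda'/\Lambda\text{ cyclic}}}\varphi([\Lambda':\Lambda])\,[\Lambda':\Lambda]^{-t},
\]
with Euler's function $\varphi$. We extend $\phi_{p,t}$ by zero to non-integral $Z$.

Let $\eta(Z)=\varphi([\Lambda_0:\Lambda])$ if $\Lambda\subseteq\Lambda_0$ has cyclic quotient, and $\eta(Z)=0$ otherwise. The sum above is the convolution of the spherical functions $\phi_p$ and $\eta|\det|_p^t$. With $C(s)=\tr\pi_{p,s}(\eta)$ we obtain
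\[
\tr\pi_{p,s}(\phi_{p,t})=L_p(s+1)\,C(s+1+t).
\]
Since $\phi_{p,0}=\phi_p$, this shows that $C(s+1)=L_p(s)/L_p(s+1)$. Now apply $-\partial/\partial t$ at $t=0$.
\end{proof}

\section{The spectral expansion}\label{sec_spectral}
We choose the level in \S\ref{sec_aut} so that $\phi_p$ and $\phi_p^\dagger$ are bi-invariant for all $p$.

\subsection{Admissible weights}
Let $\phi$ be a factorisable test function on $G'(\A)$ which is supported on regular elliptic elements at two finite places. The simple trace formula \cite[\S7]{Ar88} says that $E(\phi;1)$ is the trace of $\phi|_{G'(\A)^1}$ on the discrete spectrum of $L^2([G'])$. (The other terms in Arthur's discrete part are multiples of characters of properly induced representations, and these vanish on the elliptic set.) By \S\ref{sec_aut} and \eqref{eq_orb} both sides are continuous in the archimedean component, so that component may be any Schwartz function.

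Since $|\det(Z/H)|_\A=H^{-m}$ for $Z\in G'(\Q)$, integration over the centre gives
\begin{equation}\label{eq_stf}
\kappa\int_0^\infty E(\phi;H)\,H^{-ms-m(m-1)/2}\,d^\times H=\kappa'\sum_{\pi\in\Pi}\tr\pi_s(\phi)
\end{equation}
for $\phi$ of our level, with a constant $\kappa'>0$. For admissible $\omega$ and large $\Re s$ this also holds for $\sum_v\phi^{[v]}$. To see it, decompose that function according to the finite part of $|\det|$. Both sides converge absolutely, by the polynomial bounds for $R$ and for Hecke eigenvalues.

Put $S_\infty=S\cup\{\infty\}$ and define the entire functions
\begin{equation}\label{eq_h}
h_\pi(s)=\kappa'\prod_{v\in S_\infty}\tr\pi_{v,s}(\phi_v),\qquad
h^\dagger_\pi(s)=\kappa'\sum_{v\in S_\infty}\tr\pi_{v,s}(\phi^\dagger_v)\prod_{v'\in S_\infty\setminus\{v\}}\tr\pi_{v',s}(\phi_{v'}).
\end{equation}
Summing Lemma \ref{lem_unram} over $p\notin S$, we find for large $\Re s$
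\begin{equation}\label{eq_mellin}
\int_0^\infty\Sigma_M(H)H^{-ms}\,d^\times H=\sum_{\pi\in\Pi}\big(F_\pi(s)+G_\pi(s)\big),
\end{equation}
where
\[
F_\pi(s)=h_\pi(s)L^S(s,\pi)\frac{L^{S\prime}}{L^S}(s+1,\pi),\qquad G_\pi(s)=h^\dagger_\pi(s)L^S(s,\pi)-h_\pi(s)L^{S\prime}(s,\pi).
\]
By \S\ref{sec_aut}, the sum $\sum_\pi G_\pi$ is meromorphic on $\C$ and decays rapidly in vertical strips. It has finitely many poles, all from the trivial representation.

\begin{proof}[Proof of Theorem \ref{thm_formula}]
Mellin inversion gives
\[
\Sigma_M(H)=\sum_\pi\frac{m}{2\pi i}\int_{\Re s=\sigma}\big(F_\pi(s)+G_\pi(s)\big)H^{ms}\,ds
\]
for large $\sigma$. We may assume $B>m+1$. By \S\ref{sec_aut}(b) and (c), the integral of $|F_\pi+G_\pi|$ over the strip $-B-2\leq\Re s\leq-B-1$ is $O(\|\pi\|^{-d-1})$. For each $\pi$ we can thus move the contour to a line in this strip on which the same bound holds. The horizontal segments are chosen by the same averaging. The new integrals sum to $O(H^{-mB})$.

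The poles of $L^S(s,\pi)$ and $L^S(s+1,\pi)$ for trivial $\pi$ lie in $\frac{m+1}{2}+\Z$, so $ms\in\Z$ at these points. We subtract their contribution from $\PPP_0$ and call the result $\PPP$. Every other pole is of the form $s=\rho-1$ for a zero $\rho$ of $L^S(\cdot,\pi)$. The residue of $F_\pi$ there is $h_\pi(\rho-1)L^S(\rho-1,\pi)$ times the multiplicity of $\rho$. These residues are absolutely summable by \S\ref{sec_aut}, and those with $\Re\rho\leq-B$ contribute $O(H^{-mB})$. Proposition \ref{prop_red} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_error}]
Cuspidal $L$-functions do not vanish in $\Re s\geq1$, by \cite{JS76}. If $\pi$ is not one-dimensional, \eqref{eq_speh} therefore gives $\Re\rho<(k+1)/2$ for all its zeros. Now use dominated convergence in \eqref{eq_formula}.
\end{proof}

\subsection{Complex cubic orders without congruence conditions}
\begin{proposition}\label{prop_cubic}
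In case {\rm(B)}, the two sides of \eqref{eq_mellin} differ by a function which is meromorphic on $\C$.
\end{proposition}
\begin{proof}
The functions $\phi_\infty$ and $\phi_\infty^\dagger$ are supported on the regular elliptic set. Let $h_k(s)$ be the trace of either of them on $(D_k)_s$, where $D_k$ is the discrete series of weight $k+1$. Up to a constant, the $h_k(s)$ are the sine coefficients of the normalised orbital integral as a function of the angle $\theta$, after a Mellin transform in the radius, cf.\ Lemma \ref{lem_arch}. This function is flat at $\theta=0$ and $\theta=\pi$. Hence
\begin{equation}\label{eq_moments}
\sum_{k\text{ odd}}k^{2j+1}h_k(s)=0\qquad(j\geq0).
\end{equation}

We replace \eqref{eq_stf} by the Eichler--Selberg formula of level one \cite{Za76}. Multiply the formula in weight $k+1$ for the $a$-th unitarily normalised Hecke operator by $h_k(s)a^{-s}$, and sum over $k$. The elliptic terms give the left side of \eqref{eq_stf}, by Fourier inversion. The identity terms cancel by \eqref{eq_moments}. The extra term in weight $2$ is the trace of the trivial representation. The only discrepancy is thus the hyperbolic term
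\[
\frac12\sum_{k\text{ odd}}h_k(s)\,a^{-s}\sum_{a_1a_2=a}e^{-\frac k2|\log(a_1/a_2)|}
=\frac{1}{4\pi i}\int_{\Re u=0}K(s,u)\sum_{a_1a_2=a}a_1^{-s-u}a_2^{-s+u}\,du,
\]
where $K(s,u)=\sum_{k\text{ odd}}kh_k(s)/(k^2/4-u^2)$. By \eqref{eq_moments}, $K$ decays rapidly in $u$ in vertical strips.

The inner sum on the right is a Hecke eigenvalue of the principal series with $L$-function $\zeta(s+u)\zeta(s-u)$. By Lemma \ref{lem_unram} and the symmetry $u\mapsto-u$, the discrepancy in \eqref{eq_mellin} is therefore a linear combination of integrals
\[
\int_{\Re u=0}K(s,u)\,\zeta(s-u)\,Y(s+u)\,du,\qquad Y(z)\in\Big\{\zeta(z),\ \zeta'(z),\ \zeta(z)\frac{\zeta'}{\zeta}(z+1)\Big\}.
\]
Move the contour to $\Re u=U$ for an integer $U>\Re s$. The residues at $u=k/2$ and $u=s-1$ are meromorphic functions of $s\in\C$. The new integral is holomorphic in $|\Re s-1|<U$, and $U$ is arbitrarily large.
\end{proof}

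\part{The natural boundary}\label{part_boundary}
From now on $m=2r$ is even, $W\in\WWW$, and we are in case (A) or (B).

\section{Local traces}\label{sec_local}
\subsection{The archimedean place}
Write $z_j=e^{x_j+i\theta_j}$ for $z\in(\C^\times)^r$. Let $\CCC$ be the space of smooth functions on $(\C^\times)^r$ which are odd in each $\theta_j$ and for which all the norms
\[
\|w\|_l=\sup e^{l|x|}\sum_{|\alpha|\leq l}|\partial^\alpha_{x,\theta}w|
\]
are finite. Let $g_z$ be the monic polynomial with roots $z_j,\bar z_j$. Its discriminant has absolute value
\begin{equation}\label{eq_delta}
\delta(z)=\prod_j|z_j-\bar z_j|^2\prod_{i<j}|z_i-z_j|^4|z_i-\bar z_j|^4 .
\end{equation}
For $\Im z_j>0$ put $w(z)=W(f_1)$, where $f$ has the roots $0,z_j,\bar z_j$ and $f_1\in\RRR$ is its translate of trace zero. This identifies $\WWW$ with the closed subspace of $\CCC$ of $S_r$-invariant functions which vanish to infinite order on $\delta=0$. For $w\in\CCC$ define
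\[
\hat w(k,\nu)=\int_{\R^r}\int_{(0,\pi)^r}w(z)\prod_j\sin(k_j\theta_j)\,e^{2\nu_jx_j}\,d\theta\,dx\qquad(k\in\Z^r,\ \nu\in\C^r).
\]
It decays rapidly in $(k,\nu)$ when $\Re\nu$ is bounded.

A generic unitary representation of $G'(\R)$ is fully induced from essentially square integrable representations of blocks of size $1$ and $2$, with exponents of real part in $(-\frac12,\frac12)$, cf.\ \cite{Vo86}. We call it \emph{fundamental} with parameter $(k,\nu)$ if it is induced from $\bigotimes_{j=1}^rD_{k_j}|\det|^{\nu_j}$, where $k_j\geq1$. The parameter is defined up to $S_r$. The $L$-factor is then $\prod_j\Gamma_\C(s+\nu_j+k_j/2)$, and the $\gamma$-factor is
\[
\gamma(s,\pi_\infty)=\prod_j\gamma_{k_j}(s+\nu_j),\qquad \gamma_k(s)=i^{k+1}\,\frac{\Gamma_\C(1-s+k/2)}{\Gamma_\C(s+k/2)}.
\]
We write $\hat w(\pi,s)$ for the mean of $\hat w(k,\nu+(s,\ldots,s))$ over the $r!$ orderings of the parameter.

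\begin{lemma}\label{lem_arch}
Let $\pi_\infty$ be generic and unitary. If it is fundamental, then $\tr\pi_{\infty,s}(\phi_\infty)=c\,\hat w(\pi,s)$ with a constant $c\neq0$ depending only on $n$. Otherwise the trace is zero.
\end{lemma}
\begin{proof}
The function $\phi_\infty$ is supported on matrices without real eigenvalue. A character induced from a Levi subgroup with a block of size $1$ vanishes on these.

By parabolic descent, $O(\phi_\infty,g_z)$ is a constant multiple of $w(z)$ for $\theta\in(0,\pi)^r$. The Weyl discriminant in the group is $\delta(z)\prod_j|z_j|^{-2(m-1)}$. Its square root times the character of a fundamental representation is the sum of $\prod_j(-2\sin k_j\theta_j)|z_j|^{2\nu_j}$ over all orderings. The Weyl integration formula now gives the claim.
\end{proof}

\begin{lemma}\label{lem_cutoff}
Every $S_r$-invariant element of $\delta^{l+1}\CCC$ is a limit of elements of $\WWW$ in the norm $\|\cdot\|_l$.
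\end{lemma}
\begin{proof}
Let $\vartheta\in C_c^\infty(\R)$ equal $1$ near $0$, and multiply by $1-\vartheta(\delta/\eps)$. The derivatives of $y^{l+1}\vartheta(y/\eps)$ of order at most $l$ are $O(\eps)$, and those of $\delta$ grow at most exponentially in $x$.
\end{proof}

\subsection{The places in $S$}
In case (A) let $\mathcal E_p\subseteq G'(\Z_p)$ be the set of matrices whose characteristic polynomial is irreducible modulo $p$. Then $\phi_p(Z)=\One_{\mathcal E_p}(Z)\psi_p(-\tr Z/N^2)$. For $b\in\mathcal E_p$, the formula $\psi_b(y)=\psi_p(\tr(b(y-1))/N^2)$ defines a character of $K(p)=1+p\,\gl_m(\Z_p)$, which depends only on $b$ modulo $p$. These characters come from the construction of supercuspidal representations, cf.\ \cite{Ca84}. Let $e(\pi_p)\geq0$ be the sum of their multiplicities in $\pi_p$.

\begin{lemma}\label{lem_finite}
Let $\pi_p$ be irreducible with central character $\chi_p$. Then $\pi_{p,s}(\phi_p)=0$ unless $\pi_p$ is supercuspidal. With a constant $c_p>0$ we have
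\[
\gamma(s,\pi_p)\,\tr\pi_{p,s}(\phi_p)=c_p\,e(\pi_p)\,\chi_p(N^2)\,p^{m(m+1-2s)}.
\]
\end{lemma}
\begin{proof}
Let $U$ be the unipotent radical of a proper standard parabolic subgroup $P$. For $Z\in\mathcal E_p$ and $u\in U\cap K(p)$ we have $\phi_p(Zu)=\phi_p(Z)\psi_Z(u)^{-1}$. The character $\psi_Z$ is non-trivial on $U\cap K(p)$, because $Z$ does not lie in $P$ modulo $p$. So $\int_U\phi_p(Zu)\,du=0$ for all $Z\in G'(\Q_p)$. As $\phi_p$ is invariant under conjugation by $G'(\Z_p)$, it is a cusp form. It therefore annihilates all properly induced representations, which proves the first claim.

Next, since $\mathcal E_p$ is a union of classes modulo $p$,
\[
\hat\phi_p(N^{-2}y)=\int_{\mathcal E_p}\psi_p\big(\tr(Z(y-1))/N^2\big)\,dZ=p^{-m^2}\,\One_{K(p)}(y)\sum_{b\in\mathcal E_p\bmod p}\psi_b(y).
\]
Insert this into the local functional equation of \cite[\S3]{GJ72},
\[
\gamma(s,\pi_p)\,\pi_{p,s}(\phi_p)=\int_{G'(\Q_p)}\hat\phi_p(y)\,\pi_p(y)^{-1}|\det y|^{\frac{m+1}{2}-s}\,d^\times y,
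\]
and take traces.
\end{proof}

\subsection{The coefficients}
Let $\Pi^+$ be the set of cuspidal $\pi\in\Pi$ for which $\pi_\infty$ is fundamental and $e(\pi):=\prod_{p\in S}e(\pi_p)>0$. Residual representations have no supercuspidal component. So $h_\pi=0$ for $\pi\notin\Pi^+$, except for the trivial representation in case (B).

Let $\pi\in\Pi^+$. Its central character is unramified outside $S$ and trivial on $\R_{>0}$, so $\prod_{p\in S}\chi_p(N^2)=1$. The global functional equation and Lemmas \ref{lem_arch} and \ref{lem_finite} give
\begin{equation}\label{eq_coeff}
h_\pi(s)L^S(s,\pi)=C\,N^{-2ms}\,e(\pi)\,L^S(1-s,\tilde\pi)\,\gamma(s,\pi_\infty)\,\hat w(\pi,s).
\end{equation}
Here $C\neq0$ is independent of $\pi$, $s$ and $w$, and $N=1$ in case (B).

We claim that
\begin{equation}\label{eq_pos}
\Re L^S(s,\tilde\pi)>0\quad\text{for }\Re s\geq\tfrac32,\text{ provided }|\Im s|\leq\tfrac14\text{ in case (B)}.
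\end{equation}
In case (A), the Satake parameters are at most $p^{1/2-1/(m^2+1)}$ in absolute value \cite{LRS99}. We fix $p_0(n)$ so large that this forces $|\log L^S(s,\tilde\pi)|\leq1$. In case (B), the Dirichlet coefficients of $\log L^S$ are real, and Deligne's bound gives $|\arg L^S(s,\tilde\pi)|\leq2|\Im s|\,|\frac{\zeta'}{\zeta}(\frac32)|\leq4|\Im s|\leq1$.

For $\pi\in\Pi^+$ the $L$-factors at $p\in S$ equal $1$. The zeros of $L^S(\cdot,\pi)$ outside $0<\Re s<1$ are thus the poles of $\prod_j\Gamma_\C(s+\nu_j+k_j/2)$. If $\rho$ is one of these, so is $\rho-1$, and its coefficient in \eqref{eq_formula} vanishes. From now on $\rho$ denotes a point with $0<\Re\rho<1$. Put
\[
c_{\pi,\rho}(w)=\ord_\rho L^S(\cdot,\pi)\;h_\pi(\rho-1)L^S(\rho-1,\pi),\qquad c_\rho=\sum_{\pi\in\Pi^+}c_{\pi,\rho}.
\]
Formula \eqref{eq_coeff} extends these linear forms to $\CCC$. By \S\ref{sec_aut}(a) and (c), $\sum_{\pi,\rho}|c_{\pi,\rho}|$ is a continuous seminorm on $\CCC$. We fix $l_0$ such that it is $O(\|\cdot\|_{l_0})$.

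\begin{proposition}\label{prop_series}
The function $D(s)+\sum_{\pi\in\Pi^+}\sum_\rho c_{\pi,\rho}(w)/(s+1-\rho)$ continues meromorphically to $\C$.
\end{proposition}
\begin{proof}
By Propositions \ref{prop_red} and \ref{prop_cubic} and by \eqref{eq_mellin}, the function $D+\sum_{\pi\in\Pi^+}F_\pi$ is meromorphic on $\C$. Each difference $F_\pi(s)-\sum_\rho c_{\pi,\rho}(w)/(s+1-\rho)$ is entire. By \S\ref{sec_aut} the sum of these differences converges in $L^1_{\rm loc}(\C)$, hence locally uniformly.
\end{proof}

\section{Zeros with non-vanishing coefficient}\label{sec_zeros}
\begin{lemma}\label{lem_trig}
Let $\Re s<0$, let $k^0\geq1$ satisfy $\gamma_{k^0}(s)\neq0$, and let $M\geq1$. There is a trigonometric polynomial $t(\theta)=\sum_{k\geq1}t_k\sin k\theta$, divisible by $\sin^{2M}\theta$, such that $\gamma_k(s)t_k\geq0$ for all $k$, with strict inequality at $k^0$.
\end{lemma}
\begin{proof}
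We use only $k\in k^0+2\Z_{\geq0}$, and for these $\gamma_k(s)$ is finite and non-zero. Put
\[
v_k=\gamma_k(s)^{-1}(1,k,\ldots,k^{2M})\in\C^{2M+1}.
\]
It suffices to show that the convex cone generated by the $v_k$ is a real vector space. It then contains $-v_{k^0}$, so there is a finite relation $\sum\tau_kv_k=0$ with $\tau_k\geq0$ and $\tau_{k^0}>0$. With $t_k=\tau_k/\gamma_k(s)$, the polynomial $t$ vanishes to order at least $2M$ at $0$, and by parity also at $\pi$.

If the cone is not a vector space, some real linear form is non-negative on it without vanishing on it. That is, for some complex polynomial $P$, the numbers $\Re(P(k)/\gamma_k(s))$ are non-negative and not all zero. By Stirling's formula, $\gamma_k(s)^{-1}\sim i^{-k-1}(k/4\pi)^{2s-1}$.

If $s\notin\R$, then along $k\equiv k^0\pmod4$ the argument of $P(k)/\gamma_k(s)$ is $2\,\Im s\log k+\text{const}+o(1)$. These values are dense modulo $2\pi$, a contradiction. If $s\in\R$, the real part is the product of $(-1)^{(k-k^0)/2}$, a real factor which is positive for large $k$, and a non-zero real polynomial in $k$. It then changes sign, which is again a contradiction.
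\end{proof}

\begin{proposition}\label{prop_nonzero}
Let $\pi\in\Pi^+$, and let $\rho$ be a zero of $L^S(\cdot,\pi)$ with $0<\Re\rho\leq\frac12$ and $\gamma(\rho-1,\pi_\infty)\neq0$. In case {\rm(B)} assume $|\Im\rho|\leq\frac14$. Then $c_\rho$ does not vanish identically on $\WWW$.
\end{proposition}
\begin{proof}
Put $s=\rho-1$ and $M=l_0+1$. The form $c_\rho$ is $S_r$-invariant. By Lemma \ref{lem_cutoff} it suffices to find $w\in\delta^M\CCC$ with $c_\rho(w)\neq0$.

Consider all members of $\Pi^+$ whose $L$-function vanishes at $\rho$ and whose archimedean $\gamma$-factor does not vanish at $s$. Let $\Lambda\neq\emptyset$ be the set of their parameters, in all orderings. By \eqref{eq_coeff} and \eqref{eq_pos}, up to a non-zero constant,
\[
c_\rho(w)=\sum_{(k,\nu)\in\Lambda}b_{k,\nu}\,\hat w(k,\nu+s)\prod_j\gamma_{k_j}(\nu_j+s),\qquad \Re b_{k,\nu}>0.
\]
The coefficients and the counting function of $\Lambda$ grow at most polynomially.

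The function $\lambda(\nu)=\sum_jj\,\Re\nu_j$ is bounded on $\Lambda$. Choose $(k^0,\nu^0)\in\Lambda$ with $\lambda(\nu^0)<\inf_\Lambda\lambda+\frac12$. Let $t^{(j)}$ be given by Lemma \ref{lem_trig} for $k_j^0$ and $\nu_j^0+s$. Expand
\[
\mathcal D(z):=\prod_{i<j}\big|(1-z_j/z_i)(1-\bar z_j/z_i)\big|^{4M}=1+\sum_{\mu\neq0}\mathcal D_\mu(\theta)\,e^{\mu\cdot x}.
\]
The sum is finite, the $\mathcal D_\mu$ are trigonometric polynomials, and every $\mu$ in it satisfies $\lambda(\mu)\geq1$.

Let $u(x)$ be a polynomial times a Gaussian times an exponential. By \eqref{eq_delta}, the function $w=\mathcal D(z)\,u(x)\prod_jt^{(j)}(\theta_j)$ lies in $\delta^M\CCC$. With $U(\nu)=(\pi/2)^r\int u(x)e^{2(\nu+s)\cdot x}dx$ we have
\[
\hat w(k,\nu+s)=U(\nu)\prod_jt^{(j)}_{k_j}+\sum_{\mu\neq0}a_\mu(k)\,U(\nu+\mu/2),
\]
where the $a_\mu$ are finitely supported and independent of $u$. For $(k,\nu)\in\Lambda$ and $\mu\neq0$, the choice of $\nu^0$ ensures $\nu+\mu/2\neq\nu^0$.

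The points at which $U$ is evaluated have bounded real part. So only finitely many of them satisfy $\Re\sum_j(\nu_j-\nu_j^0)^2>-1$. Choose a polynomial $P$ which is $1$ at $\nu^0$ and $0$ at the rest of this finite set, and take
\[
U(\nu)=P(\nu)\exp\Big(Y\sum_j(\nu_j-\nu_j^0)^2\Big).
\]
As $Y\to\infty$, dominated convergence shows that $c_\rho(w)$ tends to
\[
\sum_{k:\,(k,\nu^0)\in\Lambda}b_{k,\nu^0}\prod_j\gamma_{k_j}(\nu_j^0+s)\,t^{(j)}_{k_j}.
\]
Each product is non-negative, and the one for $k^0$ is positive. The limit has positive real part, so $c_\rho(w)\neq0$ for large $Y$.
\end{proof}

\begin{lemma}\label{lem_infinite}
The set $\Pi^+$ is infinite.
\end{lemma}
\begin{proof}
This is clear in case (B). In case (A), choose a monic $g_0\in\Z[x]$ of degree $m$ which is irreducible modulo every $p\in S$. After adding a large multiple of $N$ we may assume that it has no real root. Apply \eqref{eq_stf} for a fixed $s$ to the restriction of $\bigotimes_v\phi_v$ to the set where $|\det|_p=|g_0(0)|_p$ for all $p$.

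By \eqref{eq_orb} the left side is a non-zero multiple of
\[
\sum_gR(g)\,\omega(xg(x))\int_0^\infty w(z_g/H)H^{-ms}\,d^\times H.
\]
Here $g$ runs over the monic irreducible integral polynomials of degree $m$ with $g(0)=g_0(0)$ and no real root, and $z_g$ lists the roots in the upper half plane. As a linear form in $w$, this is a measure on a locally finite union of distinct rays. It is non-zero because of $g_0$. If $\Pi^+$ were finite, the right side would be a measure with smooth density, by Lemma \ref{lem_arch}. This is impossible, since the rays form a null set.
\end{proof}

The next argument is a qualitative version, in the conductor aspect, of Littlewood's theorem on gaps between the ordinates of zeros.

\begin{proposition}\label{prop_dense}
Let $I$ be a non-empty open interval, contained in $[-\frac14,\frac14]$ in case {\rm(B)}. There is $\rho$ with $0<\Re\rho\leq\frac12$ and $\Im\rho\in I$ such that $c_\rho$ does not vanish identically on $\WWW$.
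\end{proposition}
\begin{proof}
Take a sequence $\pi^i\in\Pi^+$ with $\|\pi^i\|\to\infty$ and parameters $(k^i,\nu^i)$. After passing to a subsequence and shrinking $I$, we may assume that $I$ is bounded and that $|t+\Im\nu^i_j|$ is bounded away from $0$ for $t\in I$ and all $i,j$.

Suppose that no $L^S(\cdot,\pi^i)$ vanishes in the rectangle $-3<\Re s<4$, $\Im s\in I$. The functions $u_i=\log|L^S(\cdot,\pi^i)|/\log\|\pi^i\|$ are then harmonic there. They are uniformly bounded above by \S\ref{sec_aut}(c), and they tend to $0$ for $\Re s>2$. By Harnack's principle and the identity theorem they tend to $0$ on the whole rectangle.

On the other hand, unitarity gives $\{(k_j,-\nu_j)\}=\{(k_j,\bar\nu_j)\}$. So for $t\in I$ and $\pi=\pi^i$
\[
|\gamma(-2+it,\pi_\infty)|=(2\pi)^{-5r}\prod_j\prod_{a=-2}^2\big|a+it+\nu_j+k_j/2\big|\gg\|\pi\|^5 .
\]
The $\gamma$-factors at $p\in S$ have absolute value at least $1$ at this point, and $|L^S(3-it,\tilde\pi)|\gg1$. The functional equation yields $\liminf u_i(-2+it)\geq5$, a contradiction.

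Hence some $L^S(\cdot,\pi^i)$ has a zero $\rho$ with $\Im\rho\in I$. Since $\Im(\rho+\nu_j^i)\neq0$ for all $j$, it is a zero of the completed $L$-function. Replacing it by $1-\bar\rho$ if necessary, we have $0<\Re\rho\leq\frac12$. For the same reason $\gamma(\rho-1,\pi^i_\infty)\neq0$, and Proposition \ref{prop_nonzero} applies.
\end{proof}

\section{Generic test functions and the proofs of the main theorems}\label{sec_proofs}
For $j\geq1$ and $T>0$ consider the seminorm
\[
\eps_{j,T}(w)=\sum_{\pi\in\Pi^+,\ \|\pi\|>T}\ \sum_{|\Im\rho|\leq j}|c_{\pi,\rho}(w)|.
\]

\begin{lemma}\label{lem_baire}
The set $\mathcal U_j$ of those $w\in\WWW$ which satisfy $\eps_{j,T}(w)<\exp(-T^{d+1})$ for some $T\geq j$ is open and dense in $\WWW$.
\end{lemma}
\begin{proof}
Openness is clear. Let $w\in\WWW$ and $l\geq l_0$. As $w$ is flat on $\delta=0$, the function $u=w/\delta^{l+1}$ lies in $\CCC$. For $\eta>0$ define $u_\eta$ by
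\[
\hat u_\eta(k,\nu)=\hat u(k,\nu)\exp\Big(-\eta\sum_i\big(k_i^{4d}+\nu_i^{4d}\big)\Big).
\]
This is convolution with an approximate identity which decays faster than any exponential in $x$. Hence $w_\eta=\delta^{l+1}u_\eta$ tends to $w$ in $\CCC$ as $\eta\to0$.

Multiplication by $\delta^{l+1}$ acts on transforms by finitely many shifts. Therefore $\hat w_\eta(\pi,s)\ll\exp(-c\|\pi\|^{4d})$ for bounded $s$, with $c=c(\eta)>0$. By \eqref{eq_coeff}, $\eps_{j,T}(w_\eta)<\exp(-T^{d+1})$ for some $T\geq j$. With $\eta$ and $T$ fixed, this inequality is an open condition for $\|\cdot\|_l$. By Lemma \ref{lem_cutoff} it holds for elements of $\WWW$ arbitrarily close to $w_\eta$ in that norm.
\end{proof}

Let $\WWW^*$ be the set of $w\in\bigcap_j\mathcal U_j$ such that $c_\rho(w)\neq0$ whenever $c_\rho$ is not identically zero on $\WWW$. There are only countably many such $\rho$. By Baire's theorem $\WWW^*$ is a dense $G_\delta$ set.

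Let $w\in\WWW^*$ and fix $j$. Among the terms $c_{\pi,\rho}(w)/(s+1-\rho)$ with $|\Im\rho|\leq j$, only $O(T^d\log T)$ non-zero ones have $\|\pi\|\leq T$. For arbitrarily large $T$, the coefficients of the others have total mass less than $\exp(-T^{d+1})$. So Lemma \ref{lem_gonchar} applies to this series and to each of its subseries. The terms with $|\Im\rho|>j$ sum to a function which is holomorphic in $|\Im s|<j$. We conclude:

\begin{cor}\label{cor_unique}
Let $w\in\WWW^*$, let $\mathcal X$ be a set of points $\rho$, and let $\Omega$ be a domain of bounded imaginary part which meets $\Re s>0$. Suppose that $\sum_{\rho\in\mathcal X}c_\rho(w)/(s+1-\rho)$ agrees on a disc in $\Re s>0$ with a meromorphic function $F$ on $\Omega$. If $\rho\in\mathcal X$, $\rho-1\in\Omega$, and $c_\rho$ is not identically zero on $\WWW$, then $\rho-1$ is a pole of $F$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm_boundary}]
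Let $w\in\WWW^*$. Under \eqref{eq_D}, the lines $\Re s=\frac{2-n}{n}$ and $\Re s=\frac{3-n}{2n}$ for $\Xm$ become $\Re s=-1$ and $\Re s=-\frac12$ for $D$. For $n=3$ the ordinate $\frac16$ becomes $\frac14$.

(i) Suppose $D$ continues to a half strip $\Re s>-1-\eps$, $\Im s\in I$. By Proposition \ref{prop_series}, Corollary \ref{cor_unique} applies to the full series. Apply Proposition \ref{prop_dense} to infinitely many disjoint intervals inside a compact subinterval of $I$. This produces infinitely many poles in a compact subset of the half strip, which is absurd.

(ii) On the Riemann hypothesis, all poles of the terms in Proposition \ref{prop_series} lie on $\Re s=-\frac12$. So $D$ is meromorphic to the right of this line. By Proposition \ref{prop_dense} and Corollary \ref{cor_unique}, a continuation across any point of the line would have poles dense in a segment.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_grh}]
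By Theorem \ref{thm_formula} and \S\ref{sec_local},
\begin{equation}\label{eq_short}
\Sigma(H)-\PPP(H)=-m\sum_\rho c_\rho(w)H^{m(\rho-1)}+O(H^{-m}),
\end{equation}
and $\sum_\rho|c_\rho(w)|<\infty$. On the Riemann hypothesis this is \eqref{eq_ap}.

Conversely, assume \eqref{eq_ap} for some $w\in\WWW^*$. The Mellin transform of \eqref{eq_short} over $H\geq1$ then shows that $\sum_\rho c_\rho(w)/(s+1-\rho)$ continues holomorphically to $\Re s>-\frac12$. By Corollary \ref{cor_unique}, $c_\rho(w)=0$ for $\Re\rho>\frac12$.

It follows that $H^{m/2}(\Sigma(H)-\PPP(H))=A_0(\log H)+o(1)$, where $A_0$ is the almost periodic function formed from the terms with $\Re\rho=\frac12$. An almost periodic function which tends to zero vanishes, so $A=A_0$.

The terms of \eqref{eq_short} with $\Re\rho<\frac12$ therefore sum to $O(H^{-m})$, and the corresponding series of fractions continues holomorphically to $\Re s>-1$. By Corollary \ref{cor_unique} again, $c_\rho$ vanishes on all of $\WWW$ whenever $0<\Re\rho<\frac12$.

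Now let $\pi\in\Pi^+$ have tempered $\pi_\infty$ and a non-trivial zero off the critical line. By the functional equation it has a zero $\rho$ with $0<\Re\rho<\frac12$. Since $\Re\nu_j=0$, none of the numbers $\rho-1+\nu_j+k_j/2$ is an integer. So $\gamma(\rho-1,\pi_\infty)\neq0$, and we contradict Proposition \ref{prop_nonzero}. Finally, for $n=3$ every $\pi_\infty$ in question is a discrete series, hence tempered.
\end{proof}

\begin{rem}
The functions $\Phi$ for which $\Xm(\cdot,\Phi)$ continues to $\C$ form a vector space, and the non-negative functions span $\SSS(\ggG(\A))$. So for every odd $n\geq3$ the continuation also fails for some $\Phi\geq0$.
\end{rem}

\appendix
\section{Series of simple fractions}\label{appendix}
The following lemma is a form of Gonchar's principle \cite{Go72}: rational approximations which converge faster than geometrically on a disc converge in measure wherever the limit continues. We need it along a subsequence only, and include the proof.

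\begin{lemma}\label{lem_gonchar}
Let $(z_i)_{i\in I}$ be a bounded countable family in $\C$, and let $\sum_i|a_i|<\infty$. Suppose there are finite sets $I_k\subseteq I$ and numbers $N_k\geq\max(1,|I_k|)$ such that $\eps_k=\sum_{i\notin I_k}|a_i|$ satisfies $\eps_k^{1/N_k}\to0$. Let $F$ be meromorphic on a domain $\Omega$, and equal to $\sum_ia_i/(s-z_i)$ on a closed disc $K\subseteq\Omega$ at positive distance from the $z_i$. Then $\sum_{i:\,z_i=z}a_i=0$ at every $z\in\Omega$ which is not a pole of $F$.
\end{lemma}
\begin{proof}
After removing the poles from $\Omega$ we may assume that $F$ is holomorphic. Choose a relatively compact subdomain $\Omega'$ containing $K$ and a closed disc $K'$ about $z$. Put
\[
F_k=\sum_{i\in I_k}\frac{a_i}{s-z_i},\qquad Q_k=\prod_{i\in I_k}(s-z_i).
\]
The function $Q_k(F-F_k)$ is holomorphic. For a constant $C$, it is bounded by $C^{N_k}$ on $\Omega'$ and by $C^{N_k}\eps_k$ on $K$. By the two constants theorem it is bounded by $C^{N_k}\eps_k^\theta$ on $K'$, with $\theta>0$ independent of $k$.

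Let $0<\eta<1$. By P\'olya's inequality for lemniscates, $|Q_k|\geq\eta^{N_k}$ outside a set of area at most $\pi\eta^2$. On the rest of $K'$,
\[
|F-F_k|\leq\big(C\eta^{-1}\eps_k^{\theta/N_k}\big)^{N_k}\longrightarrow0.
\]
Thus $F_k\to F$ in measure on $K'$. But $F_k$ also converges in $L^1_{\rm loc}(\C)$ to the full series, which therefore equals $F$ almost everywhere on $K'$. Applying $\partial/\partial\bar s$ in the sense of distributions, we see that the measure with masses $a_i$ at the points $z_i$ vanishes in the interior of $K'$.
\end{proof}

\end{document}
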